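\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Gg{\mathfrak{g}}
\newcommand\Gk{\mathfrak{k}}
\newcommand\Gp{\mathfrak{p}}
\newcommand\Ga{\mathfrak{a}}
\newcommand\Gc{\mathfrak{c}}
\newcommand\Gn{\mathfrak{n}}
\newcommand\Gt{\mathfrak{t}}
\newcommand\Gu{\mathfrak{u}}
\newcommand\Gz{\mathfrak{z}}
\newcommand\Red{\mathfrak{R}}
\newcommand\Sem{\mathcal{S}}
\newcommand\Dec{\mathcal{D}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Lie{Lie}

\begin{document}
\title{A short proof of the rigidity of anisotropic tori}
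\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Barbier Gr\"unewald's rigidity theorem describes the semi-simple elements
in a limit of conjugates of an anisotropic subalgebra of a reductive symmetric
pair. We prove it with the implicit function theorem and the linear algebra of
triangular matrices.

The proof covers all subalgebras closed under the Jordan decomposition. The
original statement also has a clause about other subalgebras, for which we give
a counterexample and a corrected form. We then recover the main applications of
rigidity to varieties of reductions and to decomposition classes.
\end{abstract}

\maketitle

\section{Introduction}

The Cartan subspaces of a symmetric pair form a homogeneous space, whose closure
in the Grassmann variety is called the variety of reductions of the pair. Iliev
and Manivel~\cite{IM} found interesting Fano varieties among these closures, and
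Le Barbier Gr\"unewald~\cite{LB} developed their general theory. A point of the
boundary is an abelian subalgebra in which some semi-simple directions have
become nilpotent. The central tool of~\cite{LB} is a rigidity theorem: the
remaining semi-simple directions can be held fixed throughout the degeneration.
Much of the boundary can therefore be studied in smaller symmetric pairs.

In this paper we give an elementary proof of that theorem. We first set up the
vocabulary, then state the result and compare the proof with earlier ones.

\subsection{Anisotropic subalgebras}
Let $G$ be a complex reductive group with an involution~$\theta$. We put
$K=(G^\theta)^\circ$, and write $\Gg=\Gk\oplus\Gp$ for the decomposition of the
Lie algebra of~$G$ into the eigenspaces of~$\theta$ for $1$ and~$-1$. The Jordan
components $x_s$ and~$x_n$ of an element $x$ of~$\Gp$ belong to~$\Gp$.

\begin{definition*}
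A subalgebra $\Ga$ of $\Gg$ is \emph{anisotropic} if it lies in~$\Gp$. We then
put
\[
\Sem(\Ga)=\{x_s \mid x\in\Ga\},
\]
and say that $\Ga$ is \emph{Jordan closed} if $\Sem(\Ga)\subset\Ga$.
\end{definition*}

Anisotropic subalgebras are abelian, because $[\Gp,\Gp]\subset\Gk$. When $\Ga$
is Jordan closed, $\Sem(\Ga)$ is the set of its semi-simple elements. A
\emph{Cartan subspace} is maximal among the anisotropic subalgebras made of
semi-simple elements. The Cartan subspaces form a single
$K$-orbit~\cite[Theorem~1]{KR}, and the \emph{variety of reductions}~$\Red$ is
the closure of this orbit.

\subsection{Rigidity of anisotropic tori}
Let $\Ga_1$ be an anisotropic subalgebra, and suppose that $c\cdot\Ga_1$ tends
to~$\Ga_0$ as $c$ goes to a point at infinity~$c_0$ of a curve in~$K$.

\begin{theorem*}[\ref{th:rigidity}]
If $\Ga_1$ is Jordan closed, so is $\Ga_0$. In this case each semi-simple
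element of~$\Ga_0$ is the limit at~$c_0$ of $c\cdot s_1$, for a semi-simple
element $s_1$ of~$\Ga_1$ independent of~$c$. Moreover, some $K$-conjugate
of~$\Ga_1$ contains $\Sem(\Ga_0)$ and degenerates to~$\Ga_0$ along a curve in
the centralizer of~$\Sem(\Ga_0)$ in~$K$.
\end{theorem*}

This is the theorem of~\cite[\S4]{LB} together with its corollary. That theorem
has one further clause: even if $\Ga_1$ is not Jordan closed, some non-nilpotent
element of~$\Ga_1$ is carried by the curve to a non-nilpotent element of~$\Ga_0$,
provided $\Ga_0$ has one. In this generality the clause is
false~(\ref{ex:counter}). It becomes true if we take the two elements in
$\Sem(\Ga_1)$ and~$\Sem(\Ga_0)$, and Theorem~\ref{th:rigidity} proves this for
every~$\Ga_1$.

\subsection{Earlier arguments}
The proof in~\cite{LB} uses invariant polynomials, the closedness of semi-simple
orbits, a straightening lemma for curves, and two results on moving frames whose
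proofs are sketched or omitted. The first of these two results fails in
Example~\ref{ex:counter}, so the argument cannot be completed as it stands.

For limits of Cartan subalgebras of a reductive Lie algebra, Charbonnel and
Zaiter~\cite{CZ} obtain algebraicity and a reduction to centralizers of
semi-simple elements. Their proof of the reduction is completed by
Charbonnel~\cite[Proposition~1.3]{Ch}, through an induction over a category of
solvable algebras and a study of fixed points. Closest to our method is the work
of Bulois and Hivert~\cite{BH}, who use Slodowy slices to move a degeneration of
\emph{elements} of~$\Gp$ into a Levi subalgebra.

We factor the degenerating sequence itself~(\ref{th:factor}), and read off all
the assertions from this factorization. The idea of straightening a degeneration
into a centralizer comes from~\cite{LB}. Our first step is the classical
transversality of the centralizer of a semi-simple element, familiar from Luna's
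slice theorem~\cite{Lu} and found in this setting in~\cite[Lemma~2.1]{BH}; we
reprove it in two lines. The rest relies on the fact that a conjugacy class
contains only finitely many diagonal matrices. No invariant theory, structure
theory of symmetric pairs or induction is involved.

\subsection{Applications}
The theorem implies that the points of~$\Red$ are algebraic
subalgebras~(\ref{co:algebraic}), describes the subvarieties of
reductions~(\ref{co:subvarieties}), and shows that closures of decomposition
classes are unions of such classes~(\ref{co:classes}). These applications are
those of~\cite{LB}. We include short deductions, which play no part in the proof
of the theorem.

\tableofcontents

\section{Rigidity of anisotropic tori}

\subsection{Review of commuting matrices}
\label{ss:matrices}
We embed $G$ in some $\GL(V)$, so that $g\cdot x=gxg^{-1}$ and the Jordan
decomposition in~$\Gg$ is that of matrices. Centralizers are written $C_K$,
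$\Gc_\Gg$ and~$\Gc_\Gp$.

Let $\Ga$ be an anisotropic subalgebra. Split $V$ into the joint generalized
eigenspaces of~$\Ga$ and triangularize $\Ga$ on each of them. In the resulting
basis \emph{every $x\in\Ga$ is upper triangular and $x_s$ is its diagonal part}.
We call such a basis \emph{adapted} to~$\Ga$. It shows that $\Sem(\Ga)$ is a
vector space of simultaneously diagonalizable matrices.

\subsection{Review of degenerations}
\label{ss:arcs}
Limits are taken in the classical topology. If subspaces $\Ga_j$ tend to~$\Ga_0$
in a Grassmann variety, then $\Ga_0$ is the set of limits of convergent sequences
$x_j\in\Ga_j$. In particular a limit of anisotropic subalgebras is anisotropic.

An \emph{arc} in an algebraic subgroup $H$ of~$K$ is a smooth irreducible curve
$C^o\subset H$ together with a point~$c_0$ of its smooth completion; we also
allow constant arcs. The arc \emph{takes $\Ga_1$ to~$\Ga_0$} if $c\cdot\Ga_1$
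tends to~$\Ga_0$ as $c\in C^o$ tends to~$c_0$. If $H$ is connected, each
point~$\Ga_0$ of the closure of $H\cdot\Ga_1$ is reached by an arc in~$H$. This is
the usual curve selection: complete the graph of the orbit map to a projective
variety, and draw in it an irreducible curve which meets the graph and passes
through a point above~$\Ga_0$.

\subsection{Factorization of a degeneration}

\begin{theorem}
\label{th:factor}
Let $\Ga_1$ be an anisotropic subalgebra and $(g_j)$ a sequence in~$K$ such that
$g_j\cdot\Ga_1$ tends to~$\Ga_0$. Put $M=C_K(\Sem(\Ga_0))^\circ$. After passing to
a subsequence, we can write
\[
g_j=k_j\,m_j\,h \qquad\text{with}\qquad k_j\to1,\quad m_j\in M,\quad h\in K,
\]
and $\Sem(\Ga_0)\subset h\cdot\Sem(\Ga_1)$.
\end{theorem}

\begin{proof}
Fix a basis of~$V$ adapted to~$\Ga_1$. Choose $y\in\Ga_0$ such that distinct
weights of~$\Sem(\Ga_0)$ in~$V$ take distinct values at $s=y_s$. By Lagrange
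interpolation, every element of~$\Sem(\Ga_0)$ is a polynomial in~$s$. Hence
$M=C_K(s)^\circ$. Choose also $x_j\in\Ga_1$ with $g_j\cdot x_j\to y$.

\smallskip
\emph{Step 1: the factor $k_j$.}
The map $\ad y$ has semi-simple part $\ad s$, so it is invertible on $[\Gg,s]$.
Thus $\Gg=[\Gg,y]+\Gc_\Gg(s)$, and taking components in~$\Gp$ gives
$\Gp=[\Gk,y]+\Gc_\Gp(s)$. This says that
\[
K\times\Gc_\Gp(s)\longrightarrow\Gp,\qquad (k,v)\longmapsto k\cdot v
\]
is a submersion at~$(1,y)$. By the implicit function theorem, for large~$j$ we
have $g_j\cdot x_j=k_j\cdot y_j$, where $k_j\to1$, $y_j\to y$ and $y_j$ commutes
with~$s$. Put $l_j=k_j^{-1}g_j$. Then $l_j\cdot x_j=y_j$ and
$l_j\cdot\Ga_1\to\Ga_0$.

\smallskip
\emph{Step 2: the factors $m_j$ and $h$.}
The matrix $y_j$ preserves each eigenspace $\ker(s-\mu)$, and its eigenvalues on
this space tend to~$\mu$. For large~$j$, the spectra of~$y_j$ on the different
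eigenspaces of~$s$ are therefore disjoint. By interpolation again, $s$ is a
polynomial in~$(y_j)_s$. Hence $l_j^{-1}\cdot s$ is a polynomial in~$(x_j)_s$, so
it is a diagonal matrix.

Only finitely many diagonal matrices are conjugate to~$s$, so the $l_j$ lie in
finitely many cosets $C_K(s)\,l$. As $M$ has finite index in~$C_K(s)$, we may pass
to a subsequence lying in a single coset~$Mh$. Then $l_j=m_jh$, and
$h^{-1}\cdot s=l_j^{-1}\cdot s$ is diagonal.

\smallskip
\emph{Step 3: the inclusion.}
Let $w\in\Ga_0$, and choose $w_j\in\Ga_1$ with $l_j\cdot w_j\to w$. The matrix
$d=h^{-1}\cdot w_s$ is a polynomial in $h^{-1}\cdot s$, so it is diagonal. Since
$M$ fixes~$w_s$, we have $l_j\cdot d=w_s$, whence
\[
l_j\cdot(w_j-d)\longrightarrow w-w_s .
\]
This limit is nilpotent, so the eigenvalues of $w_j-d$ tend to~$0$. But $w_j-d$ is
triangular, with diagonal part $(w_j)_s-d$. Therefore $d=\lim\,(w_j)_s$, which
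belongs to the vector space~$\Sem(\Ga_1)$.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}
\label{th:rigidity}
Let $(C^o,c_0)$ be an arc in~$K$ taking an anisotropic subalgebra~$\Ga_1$
to~$\Ga_0$. There exists $h\in K$ with the following properties.
\begin{enumerate}
\item
For each $s_0\in\Sem(\Ga_0)$, the element $s_1=h^{-1}\cdot s_0$ belongs
to~$\Sem(\Ga_1)$, and $c\cdot s_1$ tends to~$s_0$ as $c$ tends to~$c_0$.
\item
Some arc in $C_K(\Sem(\Ga_0))^\circ$ takes $h\cdot\Ga_1$ to~$\Ga_0$.
\item
If $\Ga_1$ is Jordan closed, then the elements $s_1$ of~\textup{(1)} lie
in~$\Ga_1$, the subalgebra $h\cdot\Ga_1$ contains $\Sem(\Ga_0)$, and $\Ga_0$ is
Jordan closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:factor} to a sequence $(g_j)$ in~$C^o$ tending to~$c_0$.

(1) We have $s_1\in\Sem(\Ga_1)$ and $g_j\cdot s_1=k_j\cdot s_0\to s_0$. The rational
map $c\mapsto c\cdot s_1$ is thus bounded along a sequence tending to~$c_0$. It
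has no pole at~$c_0$, and its value there is~$s_0$.

(2) We have $m_j\cdot(h\cdot\Ga_1)=k_j^{-1}g_j\cdot\Ga_1\to\Ga_0$. So $\Ga_0$ is in
the closure of the $M$-orbit of $h\cdot\Ga_1$, and is reached by an arc
in~$M$~(\S\ref{ss:arcs}).

(3) Here $s_1\in\Sem(\Ga_1)\subset\Ga_1$. Hence $s_0=h\cdot s_1$ lies in
$h\cdot\Ga_1$, and $s_0=\lim c\cdot s_1$ lies in~$\Ga_0$.
\end{proof}

If $\Ga_0$ has a non-nilpotent element, we can take $s_0\neq0$ in~(1). Then $s_0$
and~$s_1$ are not nilpotent, that is, they are semi-stable in the terminology
of~\cite{LB}. When $\Ga_1$ is Jordan closed they lie in $\Ga_0$ and~$\Ga_1$, which
gives the remaining clause of~\cite[\S4]{LB} in that case.

\subsection{Subalgebras which are not Jordan closed}
In general $s_1$ cannot be replaced by an element of~$\Ga_1$.

\begin{example}
\label{ex:counter}
Let $\theta$ exchange the factors of $\SL_4\times\SL_4$, so that the action of~$K$
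on~$\Gp$ is the adjoint action of~$\SL_4$. With $s=\diag(1,1,1,-3)$ and the
elementary matrices~$E_{ij}$, put
\[
\Ga_1=\langle s+E_{13},\,E_{23}\rangle,\qquad
c(t)=\begin{pmatrix}
t^{-1}&t^{-2}&0&0\\ 0&t&0&0\\ 0&0&1&0\\ 0&0&0&1
\end{pmatrix}.
\]
The space $\Ga_1$ is abelian. For $x=\alpha(s+E_{13})+\beta E_{23}$ we compute
\[
c(t)\cdot x=\alpha s+(\alpha t^{-1}+\beta t^{-2})E_{13}+\beta tE_{23}.
\]
Taking $(\alpha,\beta)=(1,-t)$ and $(0,t^2)$ shows that $c(t)\cdot\Ga_1$ tends to
$\Ga_0=\langle s,E_{13}\rangle$ as $t\to0$. Thus $\Ga_0$ contains the non-nilpotent
element~$s$. Yet for every fixed $x\ne0$ in~$\Ga_1$ the vector $c(t)\cdot x$ is
unbounded, and the line it spans tends to the nilpotent line~$\C E_{13}$.
\end{example}

In particular, no fixed basis of~$\Ga_1$ has rescaled translates converging to a
basis of~$\Ga_0$, contrary to~\cite[Appendix~A]{LB}. The same happens for the
Jordan closed algebra $\langle s,E_{13},E_{23}\rangle$, each line of which tends to
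$\C s$ or to~$\C E_{13}$.

\section{Algebraicity of reductions}

We call a subalgebra of~$\Gg$ \emph{algebraic} if it is the Lie algebra of an
algebraic subgroup of~$G$.

\begin{corollary}
\label{co:algebraic}
A limit $\Ga_0$ of $K$-conjugates of an algebraic anisotropic subalgebra~$\Ga_1$
is algebraic. In particular all points of~$\Red$ are algebraic.
\end{corollary}

\begin{proof}
A connected commutative linear algebraic group is the product of a torus and a
unipotent group. So $\Ga_1$ is Jordan closed and $\Sem(\Ga_1)=\Lie T$ for a
torus~$T$. By Theorem~\ref{th:rigidity}, $\Ga_0=\Sem(\Ga_0)\oplus\Gn$, where $\Gn$
is the space of its nilpotent elements. After conjugating~$\Ga_1$, we may assume
that $\Sem(\Ga_0)\subset\Sem(\Ga_1)$ and that $\Ga_0$ is in the closure of
$M\cdot\Ga_1$.

Let $A\subset\End(V)$ be the unital associative algebra generated
by~$\Sem(\Ga_0)$. The group $M$ fixes $A$ pointwise, so
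$\Sem(\Ga_1)\cap A\subset\Ga_0$. It follows that
\[
\Sem(\Ga_0)=\Sem(\Ga_1)\cap A=\Lie(T\cap A^\times).
\]
The algebraic groups $T\cap A^\times$ and $\exp\Gn$ commute, and their product has
Lie algebra~$\Ga_0$.

Finally, a Cartan subspace~$\Ga$ is algebraic. Indeed, the Zariski closure of
$\exp\Ga$ is a torus on which $\theta$ acts by inversion, and its Lie algebra
equals~$\Ga$ by maximality.
\end{proof}

\section{Subvarieties of reductions}

Let $\Gt$ be a subspace of a Cartan subspace. The Cartan subspaces of the pair
$(C_G(\Gt),\theta)$ are the Cartan subspaces of~$\Gp$ containing~$\Gt$. The variety
of reductions $\Red(\Gt)$ of this pair is therefore a subvariety of~$\Red$, stable
under $L=C_K(\Gt)^\circ$.

\begin{corollary}
\label{co:subvarieties}
The following statements hold.
\begin{enumerate}
\item
$\Red(\Gt)=\{\Gu\in\Red\mid\Gu\supset\Gt\}$.
\item
A point of~$\Red$ belongs to $\Red(\Gt)$ for some $\Gt\ne0$ if, and only if, it
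contains a non-nilpotent element.
\item
Let $\Gu_0\in\Red(\Gt)$ and $\Gu_1\in\Red$. Then $\Gu_0$ is in the closure of
$K\cdot\Gu_1$ if, and only if, it is in the closure of the $L$-orbit of a
$K$-conjugate of~$\Gu_1$ belonging to~$\Red(\Gt)$.
\end{enumerate}
\end{corollary}

\begin{proof}
All points of~$\Red$ are Jordan closed by Theorem~\ref{th:rigidity}. Let
$\Gu_0\in\Red$ contain~$\Gt$ and lie in the closure of $K\cdot\Gu_1$, with
$\Gu_1\in\Red$. Then $\Gt\subset\Sem(\Gu_0)$, so $C_K(\Sem(\Gu_0))^\circ\subset L$.
The theorem gives a conjugate of~$\Gu_1$ which contains~$\Gt$ and has $\Gu_0$ in
the closure of its $L$-orbit. Taking a Cartan subspace for~$\Gu_1$ proves the
non-trivial inclusion in~(1). Taking an arbitrary~$\Gu_1$ then proves the
non-trivial implication in~(3). Assertion~(2) follows from~(1), since a Jordan
closed algebra with a non-nilpotent element has a non-zero semi-simple one.
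\end{proof}

\appendix

\section{Closures of decomposition classes}

For a semi-simple $s\in\Gp$, let $\Gz(s)$ be the centralizer of $\Gc_\Gp(s)$
in~$\Gp$. It is the intersection of~$\Gp$ with the center
of~$\Gc_\Gg(s)$~\cite[38.8.4]{TY}, so it consists of semi-simple elements and is
fixed pointwise by~$C_K(s)^\circ$. Its elements $v$ with $\Gc_\Gp(v)=\Gc_\Gp(s)$ form
a dense open subset~$\Gz(s)_o$. The \emph{decomposition class} of $x\in\Gp$ is
$\Dec(x)=K\cdot(\Gz(x_s)_o+x_n)$. The next result is stated
in~\cite[Appendix~B]{LB}, and proved by means of slices in~\cite[Theorem~3.5]{BH}.

\begin{corollary}
\label{co:classes}
If $y$ lies in the closure $X$ of $\Dec(x)$, then $\Dec(y)\subset X$.
\end{corollary}

\begin{proof}
The anisotropic subalgebra $\Ga_1=\Gz(x_s)+\C x_n$ is Jordan closed, with
$\Sem(\Ga_1)=\Gz(x_s)$. If $x_n\neq0$, the Jacobson--Morozov theorem for the
symmetric pair centralizing~$x_s$ provides $H\in\Gk\cap\Gc_\Gg(x_s)$ with
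$[H,x_n]=2x_n$~\cite[Proposition~4]{KR}. The group $\exp(\C H)$ rescales~$x_n$ and
fixes~$\Gz(x_s)$. So in all cases $\Ga_1\subset X$.

Write $y=\lim g_j\cdot v_j$ with $g_j\in K$ and $v_j\in\Ga_1$. Along a subsequence
$g_j\cdot\Ga_1$ has a limit~$\Ga_0$, and $y\in\Ga_0\subset X$. By
Theorem~\ref{th:factor}, after replacing $x$ by a conjugate, we have
$y_s\in\Gz(x_s)$ and $\Ga_0=\lim m_j\cdot\Ga_1$ with $m_j\in C_K(y_s)^\circ$. The first
relation gives $\Gc_\Gp(x_s)\subset\Gc_\Gp(y_s)$, hence
$\Gz(y_s)\subset\Gz(x_s)\subset\Ga_1$. The $m_j$ fix $\Gz(y_s)$ pointwise, so
$\Gz(y_s)\subset\Ga_0$. Therefore $\Gz(y_s)+y_n=\Gz(y_s)+y$ lies in $\Ga_0\subset X$,
and $X$ is stable under~$K$.
\end{proof}

\end{document}
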